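\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\two}{\{0,1\}}
\newcommand{\uhr}[1]{\!\upharpoonright_{#1}}
\newcommand{\lep}{\le^+}
\newcommand{\gep}{\ge^+}
\newcommand{\rK}{\le_{rK}}
\newcommand{\n}{\noindent}

\begin{document}
\title{Randomness and the size of upper cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare infinite bit sequences by the complexity of their initial segments,
and ask how much room there is above a given sequence. We show that a sequence
is Martin-L\"of random if and only if just countably many sequences lie above
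it in relative $K$-reducibility. The main step is a computable,
length-preserving code that turns each nonrandom sequence into an atomless
superposition of upper bounds. It also yields continuum many $K$-degrees and
$C$-degrees above each nonrandom sequence.

We then strengthen Liu's theorem that there are no maximal $K$- or $C$-degrees.
Every sequence has an upper bound that is infinitely often more complex by
$(1-\varepsilon)\log n$ bits, and the coefficient of $\log n$ is optimal. Every
countable partial order embeds above every degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\n Downey, Hirschfeldt and LaForte \cite{DHL} studied several ways of saying
that a bit sequence $Y$ is at least as random as a bit sequence $X$. One writes
$X\le_K Y$ if $K(X\uhr n)\le K(Y\uhr n)+O(1)$, where $K$ is prefix-free
complexity, and defines $X\le_C Y$ likewise from plain complexity. Relative
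$K$-reducibility, written $X\rK Y$, asks that $X\uhr n$ be computable from
$Y\uhr n$ and a bounded amount of advice. It implies the other two.

If such a reducibility measures randomness, then the random sequences ought to
be the ones with little room above them. The problem we address is whether
Martin-L\"of (ML) randomness can be \emph{characterised} in this way. The
earlier results are negative. Lewis and Barmpalias \cite{LB} looked for such a
characterisation using Turing reductions with use $n+O(1)$. They found that a
ML-random sequence computes all its upper bounds, but that some nonrandom
sequences do so as well, and that no sequence is maximal. Liu \cite{Liu}
recently proved that no $K$-degree and no $C$-degree is maximal, which answers
\cite[Question~9.7]{MN}. Miller \cite{Miller} showed that the $K$-cone above a
$2$-random sequence is countable. However, by Miller and Yu \cite{MY11} some
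ML-random sequences have a $K$-cone of size continuum.

We use a definition and a fact of Nies and Stephan \cite{NS}. They treat a measure as a
superposition of sequences, and average the complexity of initial segments over
it. They observe that this average can be higher than what a single sequence is
able to sustain. Such averages appear in Lemma~\ref{lem:gain},
Proposition~\ref{prop:anti}(a) and Section~\ref{s:gain}.

\smallskip
\n\emph{Countable cones.} Our main result, Theorem~\ref{thm:main}, solves the
problem for relative $K$-reducibility:
\[ X \text{ is ML-random}\quad\Longleftrightarrow\quad
   \{Y\colon X\rK Y\}\text{ is countable}. \]
The implication from left to right follows by combining known theorems. The new
part is the converse, proved in Section~\ref{s:code}. An arbitrary set can be
written into an arbitrary nonrandom $X$ in such a way that $n$ bits of the
result, and $21$ bits of advice, still determine $n$ bits of $X$. No assumption
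is made on how quickly the nonrandomness of $X$ shows itself. By the result of
Lewis and Barmpalias, the advice cannot be replaced by a bounded number of
further bits of the result.

\smallskip
\n\emph{The complexity that can be gained.} Liu's theorem provides an upper
bound $Y$ of $X$ for which $K(Y\uhr n)-K(X\uhr n)$ is unbounded. In
Section~\ref{s:gain} we determine, to first order, the difference that can
always be achieved infinitely often: it is $\log n$. The same construction
embeds all countable partial orders above $X$. So the partial orders that embed
into the $rK$-cone of a ML-random sequence are exactly the countable ones.

\smallskip
\n\emph{Tools and related work.} The code uses the expander graphs of Marcus,
Spielman and Srivastava \cite{MSS}, obtained by repeated $2$-lifts as proposed
by Bilu and Linial \cite{BiluLinial}. Online matching in expanders goes back to
Feldman, Friedman and Pippenger \cite{FFP}. Closing off under the vertices that
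have lost many neighbours is a device from network routing \cite{ALM}. Matching
arguments were applied to Kolmogorov complexity by Muchnik \cite{Muchnik} and by
Musatov, Romashchenko and Shen \cite{MRS}. Cutting a nonrandom sequence into
words from a single small open set is an idea of Ku\v cera \cite{Kucera}.

The size of \emph{lower} $K$-cones is studied in \cite{BV,BL2}, and the
existential theory of the $K$-degrees in \cite{Wang}. Barmpalias and Liu
\cite{BL1} built a sequence that has no ML-random $rK$-upper bound, while Zhao
\cite{Zhao} showed that each sequence has a $K$-upper bound of effective
dimension~$1$.

For $\le_K$ and $\le_C$ our answer is partial. We determine the size of the cone
above each nonrandom sequence, but not above the sequences that are ML-random
without being $2$-random. We return to this in the last section. Background can
be found in the books \cite{DH,Nies:book}.

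\section{Reducibilities and averages}

\n We write $X\uhr n$ for the first $n$ bits of $X$, and $a\lep b$ for
$a\le b+O(1)$. Logarithms are to base $2$, and $\lambda$ is the uniform measure.
The letter $D$ stands for either of $C$ and $K$; a statement about $D$ is
claimed for both. If a fixed partial computable function maps $\sigma$ to
$\tau$, then $D(\tau)\lep D(\sigma)$.

\begin{definition}[\cite{DHL}]
We write $X\rK Y$ if there are a partial computable function $F$ and a constant
$c$ such that for each $n$ there is $j<c$ with $F(Y\uhr n,j)=X\uhr n$.
\end{definition}

\n This relation is transitive, and finitely many exceptional $n$ make no
difference. The \emph{cone} of $X$ for a reducibility is the set of sequences
to which $X$ is reducible.

Following \cite{NS}, for a probability measure $\mu$ on $\two^\NN$ let
\[ D(\mu\uhr n)=\int D(Y\uhr n)\,d\mu(Y). \]

\begin{fact}[{\cite[Fact 3.3]{NS}}]\label{fa:NS}
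$K(\lambda\uhr n)\gep n+K(n)$.
\end{fact}

\n We need a local form of this, in which a given string $\sigma$ is followed
by the uniform superposition of all strings of length $k$. Define the
\emph{gain} of $u$ over $\sigma$ by
\[ \gamma(\sigma,u)=\min\{K(\sigma u)-K(\sigma),\ C(\sigma u)-C(\sigma)\}. \]
The proof of the next lemma uses standard counting arguments. What matters is
that the error terms do not depend on $\sigma$.

\begin{lemma}\label{lem:gain}
There is a constant $c_0\in\NN$ such that for all $\sigma$, all $k\ge1$ and all
$g\in\NN$, at most $c_0k^42^g$ strings $u$ of length $k$ satisfy
$\gamma(\sigma,u)\le g$. For $k\ge2$, the average of $\gamma(\sigma,u)$ over the
strings $u$ of length $k$ is at least $k-O(\log k)$.
\end{lemma}

\begin{proof}
The function $\sigma\mapsto\sum_{k\ge1}k^{-2}\sum_{|u|=k}2^{-K(\sigma u)}$ is
lower semicomputable, and its values add up to at most $2$. By the coding
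theorem it is $O(2^{-K(\sigma)})$. So $O(k^22^g)$ strings $u$ of length $k$
satisfy $K(\sigma u)\le K(\sigma)+g$.

Let $m=C(\sigma)+g$, and suppose that $C(\sigma u)\le m$ for at least $2^t$
strings $u$ of length $k$, where $t\in\NN$. The set of all strings that have at
least $2^t$ such extensions is c.e.\ uniformly in $k,t,m$, and has fewer than
$2^{m+1-t}$ members. Describe $\sigma$ by self-delimiting codes for $k$ and for
$t\le k$, followed by its position in this set written with exactly $m+1-t$
bits. The length of the last part determines $m$. Hence
$C(\sigma)\lep m-t+4\log k$, that is, $2^t=O(k^42^g)$. This proves the first
claim.

It follows that $\gamma(\sigma,u)\gep k-5\log k$ for all but a fraction $1/k$ of
the $u$. Since always $\gamma(\sigma,u)\gep-2\log k$, we obtain the second
claim.
\end{proof}

\section{A nonrandom sequence has continuum many upper bounds}\label{s:code}

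\n We will cut a nonrandom sequence into words, and give each word two code
words of the same length. The words form a set of small measure, so there are
enough code words. The difficulty is that each \emph{prefix} of a code word has
to determine the corresponding prefix of the word up to boundedly many
possibilities. We therefore fix these possibilities in advance, as the edges of
a graph.

Let $d=2^{21}$ and $h=2^{13}$. For each $n$ we define a bipartite graph $G_n$
whose left and right sides are copies of $\two^n$. For $n\le21$ it is complete.
For $n\ge21$ the graph $G_{n+1}$ is a \emph{$2$-lift} of $G_n$: each edge
$(x,y)$ is replaced by one of the two perfect matchings between $\{x0,x1\}$ and
$\{y0,y1\}$. Thus $G_n$ is $d$-regular for $n\ge21$. Also, if two strings are
adjacent, then so are their prefixes of any given length.

A $d$-regular bipartite graph is \emph{Ramanujan} if its eigenvalues, apart from
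one occurrence each of $d$ and $-d$, have absolute value at most $2\sqrt{d-1}$.
The complete bipartite graph is Ramanujan. By \cite{MSS}, each bipartite
Ramanujan graph has a $2$-lift that is again Ramanujan. Using exhaustive search
we obtain a computable sequence of graphs $G_n$ as above that are Ramanujan for
$n\ge21$.

\begin{fact}\label{fa:exp}
Let $n\ge21$ and $t>0$. Let $S$ be a set of left vertices and $T$ a set of right
vertices of $G_n$. Suppose that each member of $S$ has at least $t$ neighbours
in $T$, and that $d|T|2^{-n}\le t/2$. Then $|T|\ge t^2|S|/(16d)$.
\end{fact}

\begin{proof}
By the expander mixing lemma, the number of edges between $S$ and $T$ is at most
$d|S||T|2^{-n}+2\sqrt{d|S||T|}$. So $t|S|/2\le2\sqrt{d|S||T|}$.
\end{proof}

Fix an effectively open set $\mathcal U$ of measure at most $2^{-24}$ that
contains each sequence that is not ML-random. Let $U_n$ be the set of strings of
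length $n$ that have a prefix enumerated into $\mathcal U$ by stage $n$. Then
$|U_n|\le2^{n-24}$, and both one-bit extensions of a member of $U_n$ are in
$U_{n+1}$.

\begin{lemma}\label{lem:match}
One can compute from $n$ a set $M_n$ with $U_n\subseteq M_n\subseteq\two^n$ and
an injection $f_n\colon M_n\times\two\to\two^n$ such that for all $x\in M_n$
and $b\in\two$:
\begin{enumerate}[\rm(i)]
\item $x$ is adjacent to $f_n(x,b)$;
\item $x0,x1\in M_{n+1}$, and $f_{n+1}(x0,b)$, $f_{n+1}(x1,b)$ are the two
one-bit extensions of $f_n(x,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We also build a set $T_n$ of right vertices that contains the range of $f_n$.
We maintain the following conditions.
\begin{enumerate}[(1)]
\item Each $x\notin M_n$ has fewer than $d/2$ neighbours in $T_n$.
\item Each $x\in M_n\setminus U_n$ has at least $d/2$ neighbours in $T_n$.
\item $|T_n|\le h|M_n|$.
\item $|M_n|\le2|U_n|$.
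\end{enumerate}
For $n\le21$ we have $U_n=\emptyset$, and we let $M_n=T_n=\emptyset$.

Let $n>21$. Let $M^\circ$ and $T^\circ$ be the sets of one-bit extensions of
members of $M_{n-1}$ and $T_{n-1}$. For $x\in M_{n-1}$ and $i,b\in\two$, let
$f_n(xi,b)$ be the unique neighbour of $xi$ that extends $f_{n-1}(x,b)$. This
defines an injection from $M^\circ\times\two$ into $T^\circ$, and ensures~(ii)
for $n-1$. A string $xi$ has as many neighbours in $T^\circ$ as $x$ has in
$T_{n-1}$. So (1)--(4) hold for $M^\circ$, $T^\circ$ and $U_n$.

Start with $M=M^\circ$ and $T=T^\circ$. As long as possible, repeat the
following step.
\begin{quote}
Take the least $x\notin M$ that belongs to $U_n$ or has at least $d/2$
neighbours in $T$. Choose a set $\Gamma(x)$ of $h$ neighbours of $x$ outside
$T^\circ$. Put $x$ into $M$, and the members of $\Gamma(x)$ into $T$.
\end{quote}
The set $\Gamma(x)$ exists by (1) for $M^\circ$ and $T^\circ$, because
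$h\le d/2$. The sets $\Gamma(x)$ are allowed to overlap.

Each step preserves (2) and (3). We check that it preserves (4). If
$U_n=\emptyset$ then $M=T=\emptyset$, and no step takes place. Otherwise, after
the step we have $|M|\le2|U_n|+1\le3|U_n|$, and hence
\begin{equation}\label{eq:small}\tag{$*$}
 d|T|2^{-n}\le 3dh2^{-24}\le h/2 .
\end{equation}
By (2), Fact~\ref{fa:exp} applies to $M\setminus U_n$ and $T$ with $t=d/2$.
Since $d/64=4h$, it shows that $4h|M\setminus U_n|\le|T|\le h|M|$. Therefore
$|M|\le\frac43|U_n|$, as required.

When no further step is possible, let $M_n=M$ and $T_n=T$. Then
$U_n\subseteq M_n$, and (1) holds.

It remains to define $f_n$ for the new members of $M_n$. Given a nonempty set
$S\subseteq M_n\setminus M^\circ$, let
$\Gamma(S)=\bigcup_{x\in S}\Gamma(x)\subseteq T_n$. By \eqref{eq:small},
Fact~\ref{fa:exp} applies to $S$ and $\Gamma(S)$ with $t=h$. So
$|\Gamma(S)|\ge h^2|S|/(16d)=2|S|$. By Hall's theorem we can give each new $x$
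two members $f_n(x,0)$ and $f_n(x,1)$ of $\Gamma(x)$, with no vertex used twice.
These vertices are outside $T^\circ$, so $f_n$ is injective.
\end{proof}

Call $x$ a \emph{word} if $x\in\bigcup_nM_n$ and no proper prefix of $x$ is in
this set. The \emph{code words} of $x$ are the strings $f(x,b)=f_{|x|}(x,b)$ for
$b\in\two$. The words and the code words form computable sets of nonempty
strings.

\begin{fact}\label{fa:pf}
Let $x,x'$ be words. If $f(x,b)\preceq f(x',b')$, then $x=x'$ and $b=b'$.
\end{fact}

\begin{proof}
Let $n=|x'|$. By (ii), each extension of $f(x,b)$ of length $n$ has the form
$f_n(x'',b)$ for some $x''\succeq x$. Since $f_n$ is injective, $b=b'$ and
$x\preceq x'$. No word is a proper prefix of another one, so $x=x'$.
\end{proof}

Suppose that $X$ is not ML-random. Then no tail of $X$ is ML-random. So each
tail of $X$ is in $\mathcal U$, and therefore begins with a word. This yields a
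unique decomposition $X=x_0x_1x_2\ldots$ into words. For $A\in\two^\NN$ let
\[ X^A=f(x_0,A(0))\,f(x_1,A(1))\,f(x_2,A(2))\ldots \]

\begin{theorem}\label{thm:code}
Suppose that $X$ is not ML-random. For each $A$ we have $X\rK X^A$ and
$X^A\equiv_TX\oplus A$.
\end{theorem}

\begin{proof}
By Fact~\ref{fa:pf}, given $X^A\uhr n$ we can compute its decomposition
\[ f(x_0,A(0))\cdots f(x_{e-1},A(e-1))\,v, \]
where $v$ is a proper prefix of the next code word. From this we obtain
$x_0,\dots,x_{e-1}$ and $A\uhr e$. As $f$ preserves lengths, the rest of
$X\uhr n$ is $x_e\uhr{|v|}$. This string is adjacent to $v$ in $G_{|v|}$, so it
is determined by $21$ bits of advice. Thus $X\rK X^A$. The same parsing computes
$X\oplus A$ from $X^A$. The converse Turing reduction is clear.
\end{proof}

Let $\mu_X$ be the image of $\lambda$ under the map $A\mapsto X^A$. This measure
has no atoms, and is concentrated on the $rK$-cone of $X$.

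\begin{proposition}\label{prop:anti}
Suppose that $X$ is not ML-random.
\begin{enumerate}[\rm(a)]
\item $D(\mu_X\uhr n)-D(X\uhr n)$ tends to infinity.
\item The $rK$-cone of $X$ contains continuum many sequences that are pairwise
incomparable under $\le_K$ and also under $\le_C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $e\ge2$ be the number of complete words in $\sigma=X\uhr n$. By the
proof of Theorem~\ref{thm:code}, $D(X^A\uhr n)\gep D(\sigma u)$ where
$u=A\uhr e$. Averaging over $A$ and using Lemma~\ref{lem:gain}, we obtain
\[ D(\mu_X\uhr n)\ge D(X\uhr n)+e-O(\log e). \]

(b) Let $e_t=2^{t^2}$. For $t\ge1$ let $k_t=e_t-e_{t-1}$, and let $n_t$ be the
total length of the first $e_t$ words of $X$. By Lemma~\ref{lem:gain}, choose
$u_t$ of length $k_t$ such that $\gamma(X\uhr{n_t},u_t)\ge k_t-O(\log k_t)$. For
a set $S$ of positive integers, let $A_S$ be the sequence that carries $u_t$ on
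the interval $[e_{t-1},e_t)$ for each $t\in S$, and is $0$ elsewhere.

Suppose that $t\in S\setminus S'$. From $X^{A_S}\uhr{n_t}$ one can compute
$X\uhr{n_t}$ and $u_t$. On the other hand, $X^{A_{S'}}\uhr{n_t}$ can be computed
from $X\uhr{n_t}$ and $A_{S'}\uhr{e_{t-1}}$. Hence
\[ D(X^{A_S}\uhr{n_t})-D(X^{A_{S'}}\uhr{n_t})\ge k_t-2e_{t-1}-O(\log k_t). \]
The right hand side tends to infinity with $t$. So it suffices to let $S$ range
over continuum many infinite sets with pairwise finite intersections.
\end{proof}

\section{Being ML-random is equivalent to having a countable $rK$-cone}

\n For ML-random sequences we rely on the following results.
\begin{enumerate}[(A)]
\item If $X\rK Y$ then $X\le_TY$ (Downey, Hirschfeldt and LaForte \cite{DHL}).
\item Suppose that $X\le_KY$ or $X\le_CY$. If $X\oplus Z$ is ML-random, then so
is $Y\oplus Z$ (Miller and Yu \cite{MY08}).
\item $X\oplus Z$ is ML-random iff $X$ is ML-random and $Z$ is ML-random
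relative to $X$ (van Lambalgen; see \cite{Nies:book}).
\item If each sequence that is ML-random relative to $X$ is ML-random relative
to $X\oplus Y$, then $Y\le_TX'$. This is the relativisation to $X$ of the
theorem that each set that is low for ML-randomness is $K$-trivial, and hence
$\Delta^0_2$ (Nies \cite{Nies:05}; see \cite[Chapter 5]{Nies:book}).
\end{enumerate}

\begin{theorem}\label{thm:main}
The following conditions on a sequence $X$ are equivalent.
\begin{enumerate}[\rm(a)]
\item $X$ is ML-random.
\item Only countably many $Y$ satisfy $X\rK Y$.
\item If $X\le_KY$ and $X\le_TY$, then $Y\le_TX'$.
\item If $X\le_KY$, then $X'\not\le_TY$.
\end{enumerate}
In {\rm(c)} and {\rm(d)} one may replace $\le_K$ by $\le_C$.
\end{theorem}

\begin{proof}
Suppose that $X$ is ML-random, and that $X\le_KY$ or $X\le_CY$. By (B) and (C),
each $Z$ that is ML-random relative to $X$ is ML-random relative to $Y$. Some
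such $Z$ is computable from $X'$, which gives (d). If in addition $X\le_TY$,
then $Y\equiv_TX\oplus Y$, so (D) gives (c). By (A), condition (c) implies (b).

If $X$ is not ML-random, then by Theorem~\ref{thm:code} its $rK$-cone meets each
Turing degree above that of $X$. So (b), (c) and (d) all fail.
\end{proof}

\section{Each sequence can be exceeded by almost $\log n$ bits}\label{s:gain}

\n We now consider an arbitrary sequence, random or not.

\begin{theorem}\label{thm:gain}
For each sequence $X$ and each $\varepsilon\in(0,1)$ there are sequences $Y_S$,
indexed by the computable sets $S\subseteq\NN$, with the following properties.
\begin{enumerate}[\rm(i)]
\item $X\rK Y_S$, and $S\subseteq S'$ implies $Y_S\rK Y_{S'}$.
\item If $S\not\subseteq S'$, then there are infinitely many $n$ such that, for
both $D=C$ and $D=K$,
\[ D(Y_S\uhr n)\ge D(Y_{S'}\uhr n)+(1-\varepsilon)\log n. \]
\end{enumerate}
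In particular, $D(Y_\NN\uhr n)\gep D(X\uhr n)+(1-\varepsilon)\log n$ for
infinitely many $n$.
\end{theorem}

\n The qualitative consequence that no degree is maximal is due to Liu
\cite{Liu}. Our construction is guided by averages. A map that preserves
$\lambda$ leaves the average complexity at each length unchanged. So a large
gain for some strings must be paid for by bounded losses for many others. We
arrange this by moving strings along a cycle. One of them loses a run of $k$
zeros, and each of the others receives a single extra zero.

\smallskip
\n\emph{Permuting the blocks.} Fix an integer $r>3/\varepsilon$, and let
$g_k=\lfloor(1-3/r)k\rfloor$. Divide $\NN$ into consecutive intervals, called
blocks. For $k=1,2,\dots$ in turn there are $k2^k$ blocks of \emph{order} $k$,
each of length $L_k=k+1+rk$. Block number $i$ is $[p_i,p_{i+1})$, and its order
is $k_i$. If $n$ lies in a block of order $k\ge2$, then $\log n=k+O(\log k)$.

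Fix $j\in\{1,\dots,r\}$. Given $w=w_1\ldots w_r$, where each $w_l$ has length
$k$, let
\[ z_t(w)=0^t\,1\,(w_j\uhr{k-t})\,w\qquad(0\le t\le k). \]
These strings have length $L_k$, and distinct pairs $(t,w)$ give distinct
strings. Let $\pi_j$ be the permutation of $\two^{L_k}$ that sends $z_t(w)$ to
$z_{t+1}(w)$ for $t<k$, sends $z_k(w)=0^k1w$ to $z_0(w)=1w_jw$, and fixes all
other strings. For a computable set $I$ of block numbers, let $\Phi_{j,I}(X)$ be
the result of applying $\pi_j$ to block $i$ of $X$ for each $i\in I$.

\begin{lemma}\label{lem:cycle}
If $I\subseteq J$, then $\Phi_{j,I}(X)\rK\Phi_{j,J}(X)$.
\end{lemma}

\begin{proof}
Complete blocks can be translated without advice. An incomplete last block is
copied, unless its number is in $J\setminus I$. In that case we are given
$y\uhr l$, where $y=\pi_j(x)$, and have to find $x\uhr l$. There are three
possibilities:
\begin{itemize}
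\item $x=y$;
\item $x$ arises from $y$ by overwriting the first $k+1$ bits with $0^k1$;
\item $x$ arises from $y$ by deleting the first bit, and inserting one bit after
the first $k$ remaining ones.
\end{itemize}
In the last case $y\uhr l$ determines $x\uhr l$ up to one bit. So there are at
most four candidates.
\end{proof}

Call block $i$ \emph{$j$-good} if, with $k=k_i$, its content in $X$ has the form
$0^k1w_1\ldots w_r$, and $\gamma(X\uhr{p_i},w_j)>g_k$. Call it \emph{good} if it
is $j$-good for some $j$.

\begin{lemma}\label{lem:good}
Suppose that block $i\in J\setminus I$ is $j$-good. Let $k=k_i$ and
$n=p_i+k+1$. Then
\[ D(\Phi_{j,J}(X)\uhr n)\gep D(\Phi_{j,I}(X)\uhr n)+g_k, \]
where the constant does not depend on $i$.
\end{lemma}

\begin{proof}
Let $\sigma=X\uhr{p_i}$. The string $\Phi_{j,I}(X)\uhr n$ ends in $0^k1$, and is
computable from $\sigma$. The string $\Phi_{j,J}(X)\uhr n$ ends in $1w_j$, so
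$\sigma w_j$ is computable from it. Now use that
$D(\sigma w_j)>D(\sigma)+g_k$.
\end{proof}

\n\emph{A lack of good blocks allows compression.} By a \emph{progression} we
mean an infinite arithmetic progression of block numbers. For $n>0$ let $k(n)$
be the order of the block that contains position $n-1$.

\begin{lemma}\label{lem:compress}
Suppose that some progression $P$ contains no good block. There is a sequence
$Z$ such that for almost all $n$, one can compute $X\uhr n$ from $n$, the string
$Z\uhr{n-2k(n)}$, and two bits of advice.
\end{lemma}

\begin{proof}
Let $\sigma$ have length $p_i$, and write $k=k_i$. For $a,b\le3p_i$, enumerate
the strings $u$ of length $k$ such that $K(\sigma u)\le a+g_k$ or
$C(\sigma u)\le b+g_k$, stopping if $c_0k^42^{g_k}$ of them have appeared. Call
the resulting set $V_{a,b}$. Let $W(\sigma)$ be the set of strings
$w_1\ldots w_r$ such that all the $w_l$ are in one and the same set $V_{a,b}$.
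Then $W(\sigma)$ is uniformly c.e., and
\[ |W(\sigma)|\le(3p_i+1)^2(c_0k^4)^r\,2^{(r-3)k}=2^{(r-1)k+O(\log k)}. \]
After dropping finitely many members of $P$, we may assume that for $i\in P$ we
have $|W(\sigma)|\le2^{rk-1}$ and $K(\sigma),C(\sigma)\le3p_i$. By
Lemma~\ref{lem:gain}, the set $V_{K(\sigma),C(\sigma)}$ contains each $u$ of
length $k$ with $\gamma(\sigma,u)\le g_k$.

For $i\in P$, call a string of length $L_k$ \emph{admissible} after $\sigma$ if
it does not begin with $0^k1$, or has the form $0^k1w$ with $w\in W(\sigma)$.
There are at most
\[ N_i=2^{L_k}-2^{rk-1}=(1-2^{-k-2})\,2^{L_k} \]
such strings. For $i\notin P$, all strings of length $L_k$ are admissible, and
$N_i=2^{L_k}$. By hypothesis, block $i$ of $X$ is admissible after $X\uhr{p_i}$
for each $i$. Let $e_i\in\{0,\dots,N_i-1\}$ be its position in the enumeration
of the admissible strings.

We now use arithmetic coding. Let $Q_i=N_0\cdots N_i$, and let $Z$ be a binary
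expansion of the real $z=\sum_ie_i/Q_i\in[0,1]$. The integer
$E_i=\sum_{l\le i}e_lQ_i/Q_l$ satisfies $E_i\le Q_iz\le E_i+1$. So, if
$m\ge\log Q_i$, then $Z\uhr m$ and $i$ leave at most three candidates for $E_i$.
From $E_i$ and $i$ one computes $e_0,\dots,e_i$, and then $X\uhr{p_{i+1}}$ one
block at a time.

Let $q$ be the difference of $P$. For large $l$, the progression contains at
least $l2^l/(2q)$ blocks of order $l$. For each of them
$\log N_i\le L_l-2^{-l-2}$, so together they save at least $l/(8q)$ bits. Hence,
if $p_i<n\le p_{i+1}$ and $k=k(n)$, then
\[ \log Q_i\lep n+L_k-\sum_{l<k}\frac l{8q}. \]
Since $L_k$ is linear in $k$, we have $\log Q_i\le n-2k$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
For a computable set $S$ let $\widehat S=\{2^s(2m+1)\colon s\in S,\ m\in\NN\}$.
This set is computable. If $S\not\subseteq S'$, then
$\widehat S\setminus\widehat{S'}$ contains an infinite arithmetic progression.

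\smallskip
\n\emph{Case 1: each progression contains a good block.} There are $j$ and a
progression $P=\{a+qm\colon m\in\NN\}$ such that each progression inside $P$
contains a $j$-good block. For otherwise we could pass to a smaller progression
$r$ times, losing the $j$-good blocks at the $j$-th step, and end with a
progression that has no good block. Tails of progressions are progressions, so
each progression inside $P$ has infinitely many $j$-good blocks.

Let $Y_S=\Phi_{j,I}(X)$ where $I=\{a+qm\colon m\in\widehat S\}$. Then
$Y_\emptyset=X$, and (i) follows from Lemma~\ref{lem:cycle}. Since
$3/r<\varepsilon$ and $\log n=k+O(\log k)$, (ii) follows from
Lemma~\ref{lem:good}.

\smallskip
\n\emph{Case 2: otherwise.} Let $Z$ be as in Lemma~\ref{lem:compress}, and let
$\kappa_t=2^{t^2}$. For $t\ge1$, \emph{segment} $t$ consists of the first
$\kappa_t$ positions of the first block of order $\kappa_t$. Write the bits of
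$Z$, in order, at the positions outside the segments. Let $\zeta_t$ be the part
of $Z$ written before segment $t$. By Lemma~\ref{lem:gain}, choose $u_t$ of
length $\kappa_t$ with $\gamma(\zeta_t,u_t)\ge\kappa_t-O(\log\kappa_t)$. To
obtain $Y_S$, fill segment $t$ with $u_t$ if $t\in\widehat S$, and with zeros
otherwise.

The segments that meet $[0,n)$ have total length at most $2k(n)$. So $Y_S\uhr n$
computes $Z\uhr{n-2k(n)}$, and $X\rK Y_S$. If $S\subseteq S'$, then $Y_S\uhr n$
is obtained from $Y_{S'}\uhr n$ by filling a computable set of segments with
zeros. This shows (i).

For (ii), let $t\in\widehat S\setminus\widehat{S'}$, and let $n$ be the first
position after segment $t$. Then $Y_S\uhr n$ computes $\zeta_tu_t$, while
$Y_{S'}\uhr n$ is computable from $\zeta_t$ and the contents of the earlier
segments. Hence
\[ D(Y_S\uhr n)-D(Y_{S'}\uhr n)\ge\kappa_t-O(\log\kappa_t)-O(\kappa_{t-1})
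   =(1-o(1))\log n. \qedhere \]
\end{proof}

\begin{corollary}\label{cor:po}
For each $X$, each countable partial order embeds into the $rK$-, $K$- and
$C$-degrees above $X$, using the same sequences in all three. There are exactly
$\aleph_0$ many $rK$-degrees above $X$ if $X$ is ML-random, and exactly
$2^{\aleph_0}$ otherwise.
\end{corollary}

\begin{proof}
By Mostowski \cite{Mostowski} there is a computable partial order $\sqsubseteq$
on $\NN$ into which each countable partial order embeds. Map $a$ to $Y_S$, where
$S=\{b\colon b\sqsubseteq a\}$. The second statement now follows from
Theorem~\ref{thm:main} and Proposition~\ref{prop:anti}.
\end{proof}

Finally, we show that the gain cannot be much larger, and that it is typically
rare.

\begin{proposition}
\begin{enumerate}[\rm(a)]
\item If $X$ is ML-random, then for each $Y$ we have
$D(Y\uhr n)\le D(X\uhr n)+\log n+O(\log\log n)$.
\item For $\lambda$-almost every $X$, each $Y$, and each function $g$ that tends
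to infinity, the set $\{n\colon K(Y\uhr n)\ge K(X\uhr n)+g(n)\}$ has lower
density~$0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $C(Y\uhr n)\lep n\lep K(X\uhr n)$. On strings of length $n$, the
complexities $C$ and $K$ differ by at most $\log n+O(\log\log n)$.

(b) Choose $c$ such that $K(y)\le|y|+K(|y|)+c$ for each $y$. Let
$\delta_n(X)=n+K(n)+c-K(X\uhr n)\ge0$. By Fact~\ref{fa:NS} the integrals
$\int\delta_n\,d\lambda$ are bounded. By Fatou's lemma,
$\liminf_N\frac1N\sum_{n<N}\delta_n(X)$ is finite for almost every $X$. Since
$K(Y\uhr n)-K(X\uhr n)\le\delta_n(X)$, the claim follows.
\end{proof}

\section{Conclusions and open questions}

\n We have shown that ML-randomness can be read off from the position of a
sequence in the $rK$-degrees. In particular, by Corollary~\ref{cor:po} each
automorphism of this partial order preserves the degrees of ML-random sequences.
The conditions on a sequence that we have met are related as follows:
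\[ 2\text{-random}\ \Longrightarrow\ \text{countable $K$-cone}\
   \Longrightarrow\ \text{countable $rK$-cone}\
   \Longleftrightarrow\ \text{ML-random}. \]
The first implication is Miller's theorem \cite{Miller}, and the equivalence is
Theorem~\ref{thm:main}. The second implication is trivial, and it is proper by
\cite{MY11}. We could not decide whether the first one is proper.

\begin{question}
Is there a sequence with a countable $K$-cone that is not $2$-random?
\end{question}

\n Theorem~\ref{thm:main} shows that the $rK$-upper bounds of a ML-random
sequence $X$ are computable from $X'$. For the reducibility studied in \cite{LB}
the jump is not needed.

\begin{question}
If $X$ is ML-random and $X\rK Y$, is $Y\le_TX$?
\end{question}

\n The sequences $X^A$ built in Section~\ref{s:code} are never ML-random, because
the code words generate an effectively open set of measure less than $1$. So our
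results leave open whether each sequence has a ML-random upper bound under
$\le_K$ \cite[Question~9.8]{MN}.

\end{document}
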